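\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mea}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\newcommand{\dm}{\,\d\mea}
\newcommand{\bd}{\mathbf\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\sf loc}}
\newcommand{\test}{{\sf Test}}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\W}{W^{1,2}}
\newcommand{\cS}{\mathcal S}

\title{A short proof of the monotonicity formulas\\ for harmonic functions in $\RCD(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
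\maketitle

\begin{abstract}
We give a short proof of the monotonicity theorem of Gigli and Violo for harmonic functions on exterior domains of $\RCD(0,N)$ spaces. It covers the whole range of exponents and includes the lower bound on the derivative. The argument tests one explicit subharmonic function against one explicit function of the solution. It requires no Hessian, no structure theory and no lower bound on the solution.

The constant we obtain is optimal. It is at least as large as the stated one for $N\ge3$, and it corrects a normalization factor for $2<N<3$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

On a manifold with nonnegative Ricci curvature, certain integrals over the level sets of the Green function are monotone. This was discovered by Colding \cite{C} and extended to a one-parameter family by Colding and Minicozzi \cite{CM}. The corresponding formulas for electrostatic potentials, and their application to Willmore-type inequalities, are due to Agostiniani and Mazzieri \cite{AM} and to Agostiniani, Fogagnolo and Mazzieri \cite{AFM}.

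Gigli and Violo \cite{GV} proved the whole family in $\RCD(0,N)$ spaces, and recently derived from it sharp Willmore inequalities in that setting \cite{GV2}. Related results for the Green function were obtained by Honda and Peng \cite{HP} and, in non-collapsed spaces, by Huang \cite{Hu}. The purpose of this note is to simplify the proof of the monotonicity theorem, \cite[Theorem 5.4]{GV}. All references to \cite{GV} are to its arXiv version.

\bigskip
\textbf{The monotonicity formula}

Let $(\X,\sfd,\mea)$ be an $\RCD(0,N)$ space with $2<N<\infty$, and let $\Omega\subset\X$ be an unbounded open set whose boundary is bounded and nonempty. We consider continuous solutions of
\begin{equation}\label{P}\tag{P}
\Delta u=0\ \text{ in }\Omega,\qquad
\liminf_{y\to x}u(y)\ge1\ \text{ for all }x\in\partial\Omega,\qquad
u(x)\to0\ \text{ as }\sfd(x,\partial\Omega)\to\infty .
\end{equation}
Put $\beta_0:=\frac{N-2}{N-1}$ and, for $\beta\ge\beta_0$ and $t\in(0,1)$,
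\begin{equation}\label{eq:def}
U_\beta(t):=t^{-\beta/\beta_0}\int|\nabla u|^{\beta+1}\,\d\Per(\{u<t\}),\qquad
w:=\frac{|\nabla u|}{u^{1/\beta_0}},\qquad
C_{\beta,N}:=\frac4\beta(\beta-\beta_0).
\end{equation}
We prove in Theorem \ref{thm:main} that $U_\beta$ is locally Lipschitz, that $U_\beta'\in BV_\loc(0,1)$, and that the left derivative satisfies
\begin{equation}\label{eq:intro}
U_\beta'^-(t)\ge\frac{C_{\beta,N}}{t^2}\int_{\{u<t\}}u^2|\nabla w^{\beta/2}|^2\dm
\qquad\text{for all }t\in(0,1].
\end{equation}
The nonparabolicity assumed in \cite{GV} enters here only through its consequence $N>2$.

\bigskip
\textbf{The constant}

In \cite{GV} the inequality is written with $|\nabla u^{1/(2-N)}|=w/(N-2)$ in place of $w$. Hence \eqref{eq:intro} is the inequality of \cite{GV} with its right-hand side multiplied by $(N-2)^\beta$, and it implies that inequality when $N\ge3$ or $\beta=\beta_0$.

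In the remaining case, $2<N<3$ and $\beta>\beta_0$, the factor is necessary. Indeed Proposition \ref{prop:sharp} shows that the constant in \eqref{eq:intro} cannot be increased, so the inequality without the factor is false. The factor was dropped in the proof of \cite[Proposition 5.6]{GV}. This does not affect the rigidity and almost rigidity theorems of \cite{GV}, for which any positive constant depending on $\beta$ and $N$ suffices. We do not reprove those theorems.

\bigskip
\textbf{The argument and its sources}

The proof in \cite{GV} has a local and a global part. The local part derives a Kato inequality from the Hessian calculus, Han's improved Bochner inequality \cite{Han} and the constancy of the dimension \cite{BS}. It then reaches small powers of $|\nabla u|$ by an iteration on the exponent. The global part differentiates $U_\beta$ twice and bounds it near $t=0$ by a barrier coming from Laplacian comparison. It concludes with an analysis of the resulting differential inequality.

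We replace both parts by the study of the function
\begin{equation}\label{eq:feps}
f_\eps:=\frac{(|\nabla u|^2+\eps^2)^{\beta/2}}{(u+\eps^{\beta_0})^{\beta/\beta_0-1}},
\end{equation}
which approximates $uw^\beta$. The scalar Bochner inequality shows that $f_\eps$ is subharmonic, with a quantitative lower bound on its Laplacian. The main point is that \emph{both} $|\nabla u|$ and $u$ are shifted, by matching amounts. The first shift removes the singularity at critical points. The second makes $f_\eps=O(\eps^{\beta_0})$ on $\{u\le\eps\}$, however fast $u$ decays. A single integration by parts then gives \eqref{eq:intro}, with no contribution from infinity.

Several of the ideas involved are classical.
\begin{itemize}
\item The subharmonicity of $|\nabla u|^{\beta_0}$ goes back to Stein and Weiss \cite{SW} in $\mathbb R^N$; in $\RCD$ spaces it is due to \cite{GV}. We derive it by Bakry's method \cite{Ba} of applying the Bochner inequality to a polynomial and then freezing the coefficients. That method was brought to the nonsmooth setting by Savar\'e \cite{Sa}; see \cite{St,Han} for finite $N$.
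\item If $h$ is subharmonic, $v$ is positive and harmonic, and $\Phi$ is convex and increasing, then $v\Phi(h/v)$ is subharmonic; see \cite{GK}. For the Green function, the subharmonicity of $uw^2$ is used in \cite{C,HP}.
\item The convexity of $tU_\beta(t)$, from which we obtain the regularity of $U_\beta$, is an instance of the Hardy--Riesz convexity of means of subharmonic functions \cite{Ri}. It is equivalent to the convexity in $1/t$ found in \cite{AM}, and to the monotonicity of $t^2U_\beta'$ in \cite{GV}.
\end{itemize}

\bigskip
\textbf{Plan of the paper}

Section \ref{sec:pre} lists the standard facts that we use; none of the results proved in \cite{GV} is among them. Section \ref{sec:sub} contains two local computations. In Section \ref{sec:mon} we prove the monotonicity formula and the optimality of its constant.

\section{Preliminaries and notations}\label{sec:pre}

Throughout, $(\X,\sfd,\mea)$ is an $\RCD(0,N)$ space with $2<N<\infty$ and ${\rm supp}\,\mea=\X$, and $\Omega\subset\X$ is open. Thus $\X$ is proper and geodesic and $\W(\X)$ is a Hilbert space. We refer to \cite{GP} for background.

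\subsection{Calculus tools}

We write $\cS(\Omega):=\W_\loc(\Omega)\cap L^\infty_\loc(\Omega)$, an algebra in which the Leibniz and chain rules hold. Its nonnegative elements with compact support in $\Omega$ form the class $\cS_c^+(\Omega)$.

A function $F\in\W_\loc(\Omega)$ has \emph{measure-valued Laplacian} $\bd F$, a signed Radon measure in $\Omega$, if
\[
-\int\la\nabla F,\nabla\varphi\ra\dm=\int\varphi\,\d\bd F
\]
for every Lipschitz $\varphi$ with compact support in $\Omega$. If $\bd F\ll\mea$ we denote the density by $\Delta F$, and $F$ is \emph{harmonic} if $\bd F=0$. By truncation and density of Lipschitz functions, an inequality $\bd F\ge k\mea$ with $k\in L^1_\loc(\Omega)$ can be tested against every $\varphi\in\cS_c^+(\Omega)$.

If $F$ has measure-valued Laplacian and $f$ is locally Lipschitz with $\Delta f\in L^\infty_\loc(\Omega)$, then testing $F$ against $f\varphi$ and $f$ against $F\varphi$ gives
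\begin{equation}\label{eq:leib}
\bd(fF)=f\bd F+\big(F\Delta f+2\la\nabla f,\nabla F\ra\big)\mea .
\end{equation}

\subsection{RCD spaces}

Let $\test(\X)$ be the set of bounded Lipschitz $f\in\W(\X)$ with $\Delta f\in\W(\X)\cap L^\infty(\mea)$. We use the following results.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Test functions} \cite{Sa,AMS,GP}. The set $\test(\X)$ is dense in $\W(\X)$. For every compact $K\subset\Omega$ there is a cut-off $\eta\in\test(\X)$ with compact support in $\Omega$, such that $0\le\eta\le1$ and $\eta=1$ near $K$.

\item\label{B} \emph{Bochner inequality.} If $f\in\W(\X)$ is bounded and Lipschitz and $\Delta f\in L^2\cap L^\infty(\mea)$, then $|\nabla f|^2\in\W(\X)$ \cite[Section 5]{AMS}. If $f\in\test(\X)$, then $|\nabla f|^2$ has measure-valued Laplacian and
\begin{equation}\label{eq:boch}
\mathbf B(f):=\tfrac12\bd|\nabla f|^2-\Big(\la\nabla f,\nabla\Delta f\ra+\tfrac1N(\Delta f)^2\Big)\mea\ \ge\ 0 .
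\end{equation}
This is the inequality of \cite{EKS}, written for measures by means of \cite[Lemma 2.6]{Sa}.

\item\label{C} \emph{Harmonic functions.} Harmonic functions are locally Lipschitz. If $u$ is positive and harmonic in $B_{2R}(x)$, then $|\nabla u|\le C(N)u/R$ a.e.\ in $B_R(x)$ \cite{J}. A harmonic function that attains its minimum on a connected open set is constant there \cite{BB}.

\item\label{D} \emph{Coarea formula} \cite{Mi}, \cite[Remark 3.5]{GH}. If $u$ is locally Lipschitz in $\Omega$ and $F\ge0$ is Borel, then $\int_\Omega F|\nabla u|\dm=\int_{\mathbb R}\int_\Omega F\,\d\Per(\{u<t\})\,\d t$. In $\Omega$, the measure $\Per(\{u<t\})$ is concentrated on $\{u=t\}$.
\end{enumerate}

The Bochner inequality localizes in the usual way. Let $\test_\loc(\Omega)$ be the set of locally Lipschitz $f$ with $\Delta f\in\cS(\Omega)$; it contains the harmonic functions. For such an $f$ and a cut-off $\eta$, the first part of \ref{B} applies to $\eta f$. By polarization and locality, $\la\nabla f,\nabla g\ra\in\cS(\Omega)$ for all $f,g\in\test_\loc(\Omega)$. Therefore $\test_\loc(\Omega)$ is stable under products and under composition with smooth functions, and $\eta f\in\test(\X)$. The second part of \ref{B} now shows that, for all $f,g\in\test_\loc(\Omega)$, the function $\la\nabla f,\nabla g\ra$ has measure-valued Laplacian and \eqref{eq:boch} holds in $\Omega$.

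\section{Estimates for harmonic functions}\label{sec:sub}

The two results of this section are local and do not involve problem \eqref{P}. In the first we treat the critical exponent.

\begin{prop}\label{prop:sub}
Let $u$ be harmonic in $\Omega$ and let $\eps>0$. Then $h:=(|\nabla u|^2+\eps^2)^{\beta_0/2}$ belongs to $\cS(\Omega)$ and is subharmonic, that is,
\begin{equation}\label{eq:sub}
\int\la\nabla h,\nabla\varphi\ra\dm\le0\qquad\text{for all }\varphi\in\cS_c^+(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Put $G:=|\nabla u|^2\in\cS(\Omega)$; the chain rule gives $h\in\cS(\Omega)$. Fix $g\in\test(\X)$ and set $q:=e^g$, $P:=\la\nabla u,\nabla q\ra$ and $Q:=|\nabla q|^2$. For $\lambda\in\mathbb R$ we apply \eqref{eq:boch} to $f:=yq\in\test_\loc(\Omega)$, where $y:=u-\lambda$. We have
\[
|\nabla f|^2=q^2G+2yqP+y^2Q,\qquad \Delta f=2P+y\Delta q .
\]
Write $\equiv$ for equality up to terms $y\mu+y^2\mu'$, with $\mu,\mu'$ Radon measures independent of $\lambda$. By \eqref{eq:leib} and $\Delta y=0$,
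\begin{align*}
\tfrac12\bd(q^2G)&=\tfrac12q^2\bd G+\big(2q\la\nabla q,\nabla G\ra+GQ+qG\Delta q\big)\mea,\\
\bd(yqP)&\equiv\big(2P^2+2q\la\nabla u,\nabla P\ra\big)\mea,\\
\tfrac12\bd(y^2Q)&\equiv GQ\,\mea,\\
\la\nabla f,\nabla\Delta f\ra\mea&\equiv\big(2q\la\nabla u,\nabla P\ra+qG\Delta q\big)\mea,\\
(\Delta f)^2\mea&\equiv4P^2\mea .
\end{align*}
Hence $0\le\mathbf B(f)=\mu_0+(u-\lambda)\mu_1+(u-\lambda)^2\mu_2$, where the $\mu_i$ do not depend on $\lambda$ and
\[
\mu_0=\tfrac12q^2\bd G+\Big(2q\la\nabla q,\nabla G\ra+2GQ+\big(2-\tfrac4N\big)P^2\Big)\mea .
\]
Let $\rho_i$ be the density of $\mu_i$ with respect to $\nu:=|\mu_0|+|\mu_1|+|\mu_2|$. At $\nu$-a.e.\ point $x$ we have $\rho_0+(u-\lambda)\rho_1+(u-\lambda)^2\rho_2\ge0$ for all rational $\lambda$. Letting $\lambda\to u(x)$ shows that $\mu_0\ge0$.

We divide $\mu_0$ by $q^2/2$ and use $P^2\le GQ$ and $N>2$. With $\alpha:=\frac N{2(N-1)}=1-\frac{\beta_0}2$, this gives
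\[
\int\la\nabla G,\nabla\varphi\ra\dm\le4\int\varphi\Big(\la\nabla g,\nabla G\ra+\frac1\alpha G|\nabla g|^2\Big)\dm
\qquad\text{for all }\varphi\in\cS_c^+(\Omega).
\]
Since $G$ is locally bounded, the right-hand side is continuous in $g\in\W(\X)$. By \ref{A} and locality, the inequality therefore holds for every $g\in\W_\loc(\Omega)$. The choice $g=-\frac\alpha2\log(G+\eps^2)$ yields
\[
\int\la\nabla G,\nabla\varphi\ra\dm\le-\alpha\int\varphi\,\frac{|\nabla G|^2}{G+\eps^2}\dm .
\]
When $\varphi$ is replaced by $(G+\eps^2)^{-\alpha}\varphi$, the terms containing $|\nabla G|^2$ cancel. What remains is $\int(G+\eps^2)^{-\alpha}\la\nabla G,\nabla\varphi\ra\dm\le0$, which is \eqref{eq:sub}.
\end{proof}

All the larger exponents are reached at once by convexity.

\begin{lemma}\label{lem:convex}
Let $h$ be as in Proposition \ref{prop:sub}, let $v$ be positive and harmonic in $\Omega$, and let $p\ge1$. Set $z:=h/v$. Then
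\begin{equation}\label{eq:convex}
-\int\la\nabla(vz^p),\nabla\varphi\ra\dm\ge\frac{4(p-1)}p\int\varphi\,v\,|\nabla z^{p/2}|^2\dm
\qquad\text{for all }\varphi\in\cS_c^+(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The function $z$ is locally bounded away from $0$ and $\infty$, so all its powers belong to $\cS(\Omega)$. From $\nabla(vz^p)=pz^{p-1}\nabla h-(p-1)z^p\nabla v$ and $\nabla h-z\nabla v=v\nabla z$ we get
\[
\la\nabla(vz^p),\nabla\varphi\ra
=p\la\nabla h,\nabla(z^{p-1}\varphi)\ra-(p-1)\la\nabla v,\nabla(z^p\varphi)\ra-p(p-1)\varphi\,vz^{p-2}|\nabla z|^2 .
\]
On the right, the first term has nonpositive integral by \eqref{eq:sub}, and the second has zero integral because $v$ is harmonic. Finally $z^{p-2}|\nabla z|^2=4p^{-2}|\nabla z^{p/2}|^2$.
\end{proof}

\section{The monotonicity formula}\label{sec:mon}

From now on $\Omega$ is unbounded, $\partial\Omega$ is bounded and nonempty, and $u\in C(\Omega)$ solves \eqref{P}. Functions compactly supported in $(0,1)$ are extended by zero.

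\subsection{Basic properties of solutions}

\begin{lemma}\label{lem:basic}
The function $u$ is positive, and $u^{-1}([a,b])$ is compact whenever $0<a\le b<1$. There are constants $L,D<\infty$ such that
\begin{equation}\label{eq:LD}
|\nabla u|\le Lu\quad\text{a.e.\ in }\{u\le\tfrac12\},\qquad
\int_{\{u<t\}}|\nabla u|^2\dm=Dt\quad\text{for }t\in(0,1).
\end{equation}
Moreover, for $F\in\cS(\Omega)$ and $\psi\in C_c^\infty(0,1)$,
\begin{equation}\label{eq:ibp}
-\int\la\nabla F,\nabla\psi(u)\ra\dm=\int F\,\psi''(u)|\nabla u|^2\dm .
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is compact, the boundary condition keeps $\{u\le b\}$ at positive distance from $\partial\Omega$ for each $b<1$. By the condition at infinity, $\{|u|\ge a\}$ is bounded for each $a>0$. Thus the preimage of any compact subset of $(-\infty,1)\setminus\{0\}$ is compact.

If $u\le0$ somewhere, then $u$ attains a nonpositive minimum. By \ref{C} it equals this minimum on a component of $\Omega$. This contradicts the boundary condition, because the closure of every component meets $\partial\Omega$. So $u>0$.

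The gradient bound follows from \ref{C}, applied on balls of a fixed small radius centered in $\{u\le\frac12\}$. Testing $\Delta u=0$ against $F\psi'(u)$ gives \eqref{eq:ibp}. Testing it against $\psi(u)$ gives $\int\psi'(u)|\nabla u|^2\dm=0$. Hence the image of $|\nabla u|^2\mea$ under $u$ has zero distributional derivative in $(0,1)$, and so equals $D\,\d t$ there.
\end{proof}

With the notation \eqref{eq:def}, the coarea formula \ref{D} now gives
\begin{equation}\label{eq:coarea}
\int_0^1\zeta\,U_\beta\,\d t=\int\zeta(u)\,w^\beta|\nabla u|^2\dm\qquad\text{for all }\zeta\in C_c(0,1).
\end{equation}
This determines $U_\beta$ as an element of $L^1_\loc(0,1)$, whichever Borel representative of $|\nabla u|$ is chosen. We shall not need perimeters again.

\subsection{Monotonicity}

\begin{theorem}\label{thm:main}
Let $\X$ be an $\RCD(0,N)$ space with $2<N<\infty$, let $u$ solve \eqref{P}, and let $\beta\ge\frac{N-2}{N-1}$. Then the following hold.
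\begin{enumerate}[label=\rm(\roman*)]
\item $U_\beta$ has a representative for which $t\mapsto tU_\beta(t)$ is convex. In particular $U_\beta\in W^{1,\infty}_\loc(0,1)$ and $U_\beta'\in BV_\loc(0,1)$.
\item If $\beta>\frac{N-2}{N-1}$, then $w^{\beta/2}=(N-2)^{\beta/2}|\nabla u^{\frac1{2-N}}|^{\beta/2}$ belongs to $\W_\loc(\Omega)$.
\item The left-continuous representative $U_\beta'^-$ of $U_\beta'$ has a limit $U_\beta'^-(1)\in[0,\infty]$ at $1$, and
\begin{equation}\label{eq:main}
t^2\,U_\beta'^-(t)\ \ge\ E(t):=C_{\beta,N}\int_{\{u<t\}}u^2|\nabla w^{\beta/2}|^2\dm\qquad\text{for all }t\in(0,1],
\end{equation}
where $E:=0$ if $\beta=\frac{N-2}{N-1}$. In particular $U_\beta$ is non-decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p:=\beta/\beta_0\ge1$, so that $C_{\beta,N}=4(p-1)/p$. For $0<\eps\le\frac12$ set
\[
z_\eps:=\frac{(|\nabla u|^2+\eps^2)^{\beta_0/2}}{u+\eps^{\beta_0}},\qquad
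f_\eps:=(u+\eps^{\beta_0})\,z_\eps^p ,
\]
in agreement with \eqref{eq:feps}. Lemma \ref{lem:convex}, with $v=u+\eps^{\beta_0}\ge u$, gives
\begin{equation}\label{eq:key}
C_{\beta,N}\int\varphi\,u\,|\nabla z_\eps^{p/2}|^2\dm\le-\int\la\nabla f_\eps,\nabla\varphi\ra\dm
\qquad\text{for all }\varphi\in\cS_c^+(\Omega).
\end{equation}
Since $u$ is positive and locally Lipschitz,
\begin{equation}\label{eq:conv}
z_\eps^{p/2}\to w^{\beta/2}\quad\text{and}\quad f_\eps\to uw^\beta\qquad\text{in }L^\infty_\loc(\Omega)\text{ as }\eps\to0 .
\end{equation}
On $\{u\le\eps\}$ we have $|\nabla u|\le L\eps$ by \eqref{eq:LD}, hence $z_\eps\le(1+L^2)^{\beta_0/2}$. Therefore
\begin{equation}\label{eq:small}
0\le f_\eps\le2(1+L^2)^{\beta/2}\,\eps^{\beta_0}\qquad\text{a.e.\ in }\{u\le\eps\}.
\end{equation}

\emph{Proof of} (i). Let $0\le\psi\in C_c^\infty(0,1)$. By \eqref{eq:key} and \eqref{eq:ibp}, $\int f_\eps\psi''(u)|\nabla u|^2\dm\ge0$. Letting $\eps\to0$ and using \eqref{eq:coarea}, we get $\int_0^1tU_\beta\,\psi''\,\d t\ge0$. So $tU_\beta$ agrees a.e.\ with a convex function.

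\smallskip
\emph{Proof of} (ii). Take a cut-off $\eta$ from \ref{A} as $\varphi$ in \eqref{eq:key}. The right-hand side equals $\int f_\eps\Delta\eta\dm$, which stays bounded as $\eps\to0$. Since $C_{\beta,N}>0$, the functions $z_\eps^{p/2}$ are bounded in $\W_\loc(\Omega)$. By \eqref{eq:conv}, $w^{\beta/2}\in\W_\loc(\Omega)$ and $z_\eps^{p/2}\rightharpoonup w^{\beta/2}$ weakly in $\W_\loc(\Omega)$.

\smallskip
\emph{Proof of} (iii). Fix $0\le\chi\in C_c^\infty(0,1)$ and define
\[
\psi(r):=r\int_r^\infty\frac{\chi(t)}{t^2}\,\d t,\qquad\text{so that}\qquad\psi''(r)=-\frac{\chi'(r)}r .
\]
This function is nonnegative, is linear near $0$, and vanishes from some $r<1$ on. Choose a smooth non-decreasing $\theta$ with $\theta=0$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$, and put $\psi_\eps(r):=\theta(r/\eps)\psi(r)$. Then $\psi_\eps\in C_c^\infty(0,1)$ and $\psi_\eps\uparrow\psi$ as $\eps\downarrow0$. For small $\eps$ the function $\psi$ is linear on $(0,\eps]$, so
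\[
|\psi_\eps''-\psi''|\le A\eps^{-1}\mathbf 1_{(0,\eps)}
\]
with $A$ independent of $\eps$. We take $\varphi=\psi_\eps(u)$ in \eqref{eq:key} and apply \eqref{eq:ibp}. The contribution of $\{u<\eps\}$ is estimated by \eqref{eq:small} and \eqref{eq:LD}, and we obtain
\[
C_{\beta,N}\int\psi_\eps(u)\,u\,|\nabla z_\eps^{p/2}|^2\dm
\le-\int\frac{f_\eps}u\,\chi'(u)|\nabla u|^2\dm+2AD(1+L^2)^{\beta/2}\eps^{\beta_0}.
\]
By \eqref{eq:conv}, \eqref{eq:coarea} and (i), the right-hand side tends to $-\int_0^1U_\beta\chi'\,\d t=\int_0^1U_\beta'\chi\,\d t$.

If $\beta=\beta_0$ the left-hand side is zero. Otherwise we bound $\psi_\eps$ from below by $\psi_\tau$, for a fixed $\tau>\eps$. We let $\eps\to0$ using weak lower semicontinuity, and then $\tau\to0$ using monotone convergence. The lower limit of the left-hand side is thus at least
\[
C_{\beta,N}\int\psi(u)\,u\,|\nabla w^{\beta/2}|^2\dm=\int_0^1\frac{\chi(t)}{t^2}E(t)\,\d t ,
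\]
where the equality is Tonelli's theorem. As $\chi$ is arbitrary, $t^2U_\beta'\ge E$ a.e.\ in $(0,1)$.

Finally, $(t^2U_\beta')'=t\,(tU_\beta)''\ge0$ in the sense of distributions. So $t^2U_\beta'^-$ is non-decreasing and has a limit at $1$. Both sides of \eqref{eq:main} are then left-continuous on $(0,1]$, the right one by monotone convergence. Hence \eqref{eq:main} holds at every point.
\end{proof}

\subsection{Optimality of the constant}

This last result is not needed for Theorem \ref{thm:main}. It justifies the comparison with \cite{GV} made in the introduction.

\begin{prop}\label{prop:sharp}
For every $N>2$ and $\beta>\beta_0$, inequality \eqref{eq:main} becomes false if $C_{\beta,N}$ is replaced by a larger constant, even for bounded solutions on nonparabolic spaces.
\end{prop}

\begin{proof}
For $s\in(0,1)$ let $\rho(r):=\min\{r,\,1+s(r-1)\}$, and equip $\X=[0,\infty)$ with $\mea=\rho^{N-1}\d r$. Since $\rho$ is concave, this is an $\RCD(0,N)$ space. Its volume grows like $r^N$, so it is nonparabolic. Let $u(r):=c\int_r^\infty\rho^{1-N}$, with $c$ chosen so that $u(1)=\frac12$. Then $u$ solves \eqref{P} in $\Omega:=\{u<1\}$, and the image of $|\nabla u|^2\mea$ under $u$ is $c\,\d t$.

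We regard all functions on $\Omega$ as functions of $t=u$, and set $k:=(N-2)c^{\beta_0-1}$. The function $|\nabla u|^{\beta_0}=c^{\beta_0}\rho^{2-N}$ vanishes at $t=0$. Its derivative in $t$ is $ks$ for $t<\frac12$ and $k$ for $t>\frac12$. Hence $z:=w^{\beta_0}=|\nabla u|^{\beta_0}/u$ is given by
\[
z(t)=ks\quad\text{for }t\le\tfrac12,\qquad z(t)=k-\frac bt\quad\text{for }t\ge\tfrac12,\qquad\text{where }b:=\frac{k(1-s)}2 .
\]
With $p=\beta/\beta_0>1$ we have $U_\beta=cz^p$. Since $t^2z'=b$ on $(\frac12,1)$,
\[
U_\beta'^-(1)=cbp\,z(1)^{p-1},\qquad
E(1)=cp(p-1)\int_{1/2}^1t^2z^{p-2}(z')^2\,\d t=cbp\big(z(1)^{p-1}-z(\tfrac12)^{p-1}\big).
\]
Thus $E(1)/U_\beta'^-(1)=1-\big(\frac{2s}{1+s}\big)^{p-1}$, which tends to $1$ as $s\to0$.
\end{proof}

\end{document}
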